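# Singular values of the truncated Hilbert transform: an exact description, uniform bounds, and the expansion to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that each singular value of the truncated Hilbert transform with overlap is determined by the conformal modulus of an explicit plane domain. This gives explicit two-sided bounds valid for every index and every position of the intervals. It also gives a complete asymptotic expansion, whose coefficients are polynomials in Eisenstein series. The remainder estimate is uniform in the geometry and becomes exponentially small under suitable truncation. The same results hold for the gap and interior problems.

## 1. Introduction

Fix $a_1<a_2<a_3<a_4$. Let $I_j=(a_j,a_{j+1})$ for $j=1,2,3$, and let $I_4=\mathbb R\setminus[a_1,a_4]$. The Hilbert transform
$$Hf(x)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{f(y)}{y-x}\,dy$$
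has three truncations that arise in limited-data tomography:
$$H_T:L^2(a_2,a_4)\to L^2(a_1,a_3),\qquad H_G:L^2(I_3)\to L^2(I_1),\qquad H_I:L^2(a_1,a_4)\to L^2(I_2).$$
They are called the overlap, gap and interior operators. Put
$$P(x)=\prod_{j=1}^4(x-a_j),\qquad K_-=\int_{I_1}\frac{dx}{\sqrt{-P}},\qquad K_+=\int_{I_2}\frac{dx}{\sqrt P},\qquad \tau=\frac{K_+}{K_-}.$$

### Previous results

Al-Aifari and Katsevich [AK] proved that the singular values of $H_T$ accumulate at $0$ and at $1$. Al-Aifari, Defrise and Katsevich [ADK] proved that, for fixed endpoints, small $\delta>0$ and a suitable enumeration of each tail,
$$\sigma_n=2e^{-\pi\tau n}\big(1+O(n^{-1/2+\delta})\big),\qquad 1-\sigma_{-n}^2=4e^{-2\pi n/\tau}\big(1+O(n^{-1/2+\delta})\big)\tag{1}$$
as $n\to\infty$. To my knowledge, (1) is the best published result for $H_T$.

The leading asymptotics for $H_G$ and $H_I$ are due to Katsevich and Tovbis [KT]. Bertola, Katsevich and Tovbis [BKT] obtained asymptotics of the form $e^{-cn+O(1)}$ for a multi-interval problem. Related stability estimates are proved in [APS, ADK2].

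### New results

For $\nu\ge0$ and $L>0$ define
$$Q_\nu(L)=\Big\{u+iv:\ |u|<L,\ \ |v|<\pi\nu+\arcsin\frac{\cosh u}{\cosh L}\Big\}.$$
Map $Q_\nu(L)$ conformally onto a rectangle so that its two straight sides become the vertical sides. Let $\operatorname{mod}Q_\nu(L)$ be the width of this rectangle divided by its height. By Lemma 4 below, there is a unique number $L_\nu(\tau)$ with
$$\operatorname{mod}Q_\nu(L_\nu(\tau))=\tau .$$
Define
$$\sigma_\nu=\operatorname{sech}L_\nu(\tau),\qquad \sigma_{-\nu}=\tanh L_\nu(1/\tau)\qquad(\nu\ge0).\tag{2}$$
Lemma 4 also shows that the two definitions of $\sigma_0$ agree, and that $\nu\mapsto\sigma_\nu$ is strictly decreasing on $\mathbb R$.

**Theorem 1 (exact description).** *The singular values of $H_T$ are exactly the numbers $\sigma_n$, $n\in\mathbb Z$. Those of $H_G$ are $\sigma_{1/2},\sigma_{3/2},\dots$, and those of $H_I$ are $\sigma_{-1/2},\sigma_{-3/2},\dots$. More precisely, each of $H_T^*H_T$, $H_G^*H_G$ and $H_IH_I^*$ has an orthonormal eigenbasis, and the eigenvalues are the squares of the listed numbers, each occurring once.*

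**Theorem 2 (bounds for every index).** *For all $\tau>0$ and $\nu\ge0$, the number $L=L_\nu(\tau)$ satisfies*
$$\tau\arcsin(\operatorname{sech}L)\ \le\ L-\pi\tau\nu\ \le\ \frac{\pi\tau}{2L}\log(1+\tanh L).$$
*In particular, for all $\tau>0$ and $\nu>0$,*
$$\operatorname{sech}\Big(\pi\tau\nu+\frac{\log 2}{2\nu}\Big)<\sigma_\nu<\operatorname{sech}(\pi\tau\nu).\tag{3}$$

With $q=e^{-2\pi\tau}$, let
$$E_2=1-24\sum_{m\ge1}\frac{mq^m}{1-q^m},\quad E_4=1+240\sum_{m\ge1}\frac{m^3q^m}{1-q^m},\quad E_6=1-504\sum_{m\ge1}\frac{m^5q^m}{1-q^m}.$$

**Theorem 3 (all orders, uniformly).** *There are recursively computable polynomials $c_j\in\mathbb Q[E_2,E_4,E_6]$, homogeneous of weight $2j-2$, and an absolute constant $C$ with the following property. For all $\tau>0$, $\nu>0$ and integers $M\ge1$,*
$$\Big|L_\nu(\tau)-\pi\tau\nu-\sum_{j=1}^M\frac{c_j}{\nu^{2j-1}}\Big|\le\frac1\nu\Big(\frac{CM}{\nu\min(1,\tau)}\Big)^{2M}.\tag{4}$$
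*The first coefficients are*
$$c_1=\frac14,\qquad c_2=-\frac{E_2}{96},\qquad c_3=\frac{5E_2^2+13E_4}{5760}.$$

For fixed endpoints, the case $M=3$ gives
$$\boxed{\ \sigma_n=2\exp\Big(-\pi\tau n-\frac1{4n}+\frac{E_2}{96\,n^3}-\frac{5E_2^2+13E_4}{5760\,n^5}+O(n^{-7})\Big).\ }$$
By (2), this formula and (3) also hold for $\sqrt{1-\sigma_{-n}^2}$, with $\tau$ replaced by $1/\tau$.

Thus the relative error in (1) has order exactly $1/n$, and its leading coefficient does not depend on the intervals. Choosing $M=\lfloor n\min(1,\tau)/(eC)\rfloor$ in (4) gives $\sigma_n$ with exponentially small relative error. Theorem 1 also joins the two tails in (1) into one sequence, with no undetermined index shift.

As an illustration, take the example $(a_j)=(0,3,6,12)$ of [ADK], where $\pi\tau\approx3.67616$.

| $n$ | discretized operator [ADK, Table 1] | $2e^{-\pi\tau n}$ | $\operatorname{sech}(\pi\tau n+\frac1{4n})$ |
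|---|---|---|---|
| 1 | $3.971\cdot10^{-2}$ | $5.064\cdot10^{-2}$ | $3.942\cdot10^{-2}$ |
| 2 | $1.132\cdot10^{-3}$ | $1.282\cdot10^{-3}$ | $1.132\cdot10^{-3}$ |
| 3 | $2.985\cdot10^{-5}$ | $3.247\cdot10^{-5}$ | $2.987\cdot10^{-5}$ |
| 4 | $7.711\cdot10^{-7}$ | $8.220\cdot10^{-7}$ | $7.722\cdot10^{-7}$ |

### Sources of the ideas

The differential equation for the singular functions, and their continuation to the complex plane, come from work of Katsevich and his coauthors [KT, AK, ADK]. The link between such equations and circular quadrilaterals with zero angles goes back to Klein, Hilb and Smirnov. See Takhtajan [T], who also explains its relation to grafting. In that language, $Q_\nu(L)$ is a grafted ideal quadrilateral.

Bogatyrev [B] used projective structures to solve a different class of singular integral equations. Eisenstein series are known to occur in formal WKB expansions for the Lamé equation [BD]. Section 6 uses the standard device of iterating Cauchy estimates on shrinking domains.

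## 2. The domains $Q_\nu(L)$ and the proof of Theorem 2

Put $\Theta=\pi\nu+\pi/2$. The vertices of $Q=Q_\nu(L)$, in counterclockwise order, are
$$w_1=-L+i\Theta,\qquad w_2=-L-i\Theta,\qquad w_3=L-i\Theta,\qquad w_4=L+i\Theta.$$
The exponential map sends the oval
$$O=\{u+iv:\ |v|<\pi/2,\ \cosh u<\cosh L\cos v\}$$
conformally onto the disc $|\zeta-\cosh L|<\sinh L$. The domain $Q$ is the rectangle with vertices $w_j$, with one half of each of the ovals $\overline O\pm i\Theta$ removed. Hence $e^w$ maps each side of $Q$ into a circle. Adjacent circles are tangent, and all four interior angles are zero.

A translate of $O$ is the image of the unit disc under $\xi\mapsto\log(1+\xi\tanh L)$. So $O$ has area $\pi\sum_{j\ge1}j^{-1}\tanh^{2j}L=2\pi\log\cosh L$, and
$$\operatorname{area}Q=4L\Theta-2\pi\log\cosh L=4\pi\nu L+2\pi\log(1+\tanh L).$$

By conformal invariance of the Dirichlet integral,
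$$\frac1{\operatorname{mod}Q}=\min\iint_Q|\nabla\varphi|^2,\tag{5}$$
where $\varphi\in C(\overline Q)\cap C^1(Q)$ equals $0$ on the left side and $1$ on the right side. The minimizer has nowhere vanishing gradient.

For an upper bound in (5), take $\varphi=(u+L)/(2L)$. For a lower bound, apply the Cauchy–Schwarz inequality on the horizontal segments with $|v|<\pi\nu+\arcsin(\operatorname{sech}L)$. This gives
$$\pi\nu+\arcsin(\operatorname{sech}L)\le\frac{L}{\operatorname{mod}Q_\nu(L)}\le\pi\nu+\frac{\pi}{2L}\log(1+\tanh L).\tag{6}$$

**Lemma 4.** *The number $L_\nu(\tau)$ exists and is unique. It is continuous and strictly increasing in $\nu$. Moreover, $\operatorname{sech}L_0(\tau)=\tanh L_0(1/\tau)$.*

*Proof.* We use Radó's theorem [P, Chapter 2]: if parametrized Jordan curves converge uniformly to a Jordan curve, then the normalized Riemann maps converge uniformly on the closed disc. It shows that $\operatorname{mod}Q_\nu(L)$ is continuous in $(\nu,L)$.

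The rescaled domain $Q_\nu(L)/L$ is given by
$$|u|<1,\qquad |v|<\frac1L\Big(\pi\nu+\arcsin\frac{\cosh Lu}{\cosh L}\Big).$$
It shrinks strictly as $L$ increases and grows strictly as $\nu$ increases. Restricting the minimizer in (5) from a larger domain to a smaller one strictly lowers its energy. So the modulus is strictly increasing in $L$ and strictly decreasing in $\nu$. By (6), it tends to $0$ as $L\to0$ and to $\infty$ as $L\to\infty$. This proves everything except the last identity.

The map $t=\tanh(w/2)$ sends the strip $|v|<\pi/2$ onto the unit disc, and
$$\frac{2t}{1+|t|^2}=\tanh u+i\,\frac{\sin v}{\cosh u}.$$
It therefore maps $Q_0(L)$ onto
$$D(L)=\Big\{|t|<1:\ \frac{2|\operatorname{Re}t|}{1+|t|^2}<\tanh L,\ \ \frac{2|\operatorname{Im}t|}{1+|t|^2}<\operatorname{sech}L\Big\}.$$
It follows that
$$iD(L)=D(L')\qquad\text{when }\tanh L'=\operatorname{sech}L.\tag{7}$$
This rotation exchanges the two pairs of opposite sides. Hence $Q_0(L)$ and $Q_0(L')$ have reciprocal moduli. ∎

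*Proof of Theorem 2.* Put $\operatorname{mod}Q_\nu(L)=\tau$ in (6). The lower bound gives $L>\pi\tau\nu$. The upper bound then gives $L-\pi\tau\nu<(\log2)/(2\nu)$. ∎

## 3. Solving the differential equation by conformal maps

Translate the real line so that $\sum a_j=0$. The differential equation of [AK] is then
$$(P\phi')'+2x^2\phi=\lambda\phi.\tag{8}$$
We take $\lambda$ real. We regard solutions as holomorphic functions in the upper half-plane $\mathbb C_+$, with boundary values on the intervals $I_j$.

At each $a_j$ both Frobenius exponents are $0$. So there is a solution $\phi_j$ that is holomorphic and nonzero at $a_j$, and real on the two adjacent intervals. It is unique up to a real factor. A second solution equals $\phi_j\log(x-a_j)$ plus a holomorphic function.

At infinity, put $\xi=1/x$, $\phi=\xi\psi(\xi)$ and $P_*(\xi)=\xi^4P(1/\xi)=1+O(\xi^2)$. Then (8) becomes
$$(P_*\psi')'+\Big(\frac{P_*'}{\xi}+\frac{2(1-P_*)}{\xi^2}\Big)\psi=\lambda\psi,$$
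which is regular at $\xi=0$. In particular, every solution of (8) is $O(1/|x|)$ and lies in the Hardy space $H^2(\mathbb C_+)$. Its boundary values therefore satisfy
$$H(\operatorname{Im}\phi)=\operatorname{Re}\phi,\qquad H^*(\operatorname{Re}\phi)=\operatorname{Im}\phi.\tag{9}$$

### Passing to a rectangle

Let
$$R=\{|\operatorname{Re}z|<a/2,\ |\operatorname{Im}z|<b/2\},\qquad a/b=\tau,\qquad \min(a,b)=1.$$
The Schwarz–Christoffel map $z:\mathbb C_+\to R$ sends $I_1,I_2,I_3,I_4$ to the left, bottom, right and top sides. It satisfies $(dz/dx)^2=\kappa^2/P$, where $\kappa=a/K_+$. We write $\langle\cdot\rangle_{\rm H}$ and $\langle\cdot\rangle_{\rm V}$ for the averages over the horizontal and vertical midlines of $R$.

Let $z_0=(a+ib)/2$ and $\Lambda=z_0+a\mathbb Z+ib\mathbb Z$. Define
$$U(z)=-\frac{\pi^2}4\sum_{j\in\mathbb Z}\begin{cases}\sinh^{-2}\pi(z-z_0-ja),&b=1\le a,\\ \sin^{-2}\pi(z-z_0-ijb),&a=1<b.\end{cases}$$
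Up to a real additive constant, $U$ equals $-\frac14\wp(z-z_0)$, where $\wp$ has periods $a$ and $ib$. The function $U$ is even, and it is real on the sides and midlines of $R$. With $d(z)=\operatorname{dist}(z,\Lambda)$, the series gives
$$|U(z)|\le Ce^{-d(z)}\qquad\text{when }d(z)\ge1/5.\tag{10}$$
Here and below, $C$ denotes an absolute constant that may change from line to line.

Write $\{\zeta,z\}=(\zeta''/\zeta')'-\frac12(\zeta''/\zeta')^2$ for the Schwarzian derivative.

**Lemma 5.** *Let $\zeta$ be meromorphic and locally injective near each point of $\overline R$ other than the corners. Suppose that $\zeta$ maps each open side into a circle or line. Suppose also that, near each corner $z_*$, some Möbius transform of $\zeta$ equals $\log(z-z_*)$ plus an even holomorphic function of $z-z_*$. Then*
$$\{\zeta,z\}=-2(B+U)$$
*for a real constant $B$.*

*Proof.* At each corner, $\{\zeta,z\}$ equals $\frac12(z-z_*)^{-2}$ plus a holomorphic function. On the sides it is real. So $\{\zeta,z\}+2U$ is holomorphic near $\overline R$ and real on $\partial R$. It is therefore a real constant. ∎

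The ratio $\zeta_\lambda$ of two independent solutions of (8), viewed as a function of $z$, satisfies these hypotheses. Indeed, each $I_j$ carries a real basis of solutions, and $x-a_j$ is an even function of $z-z_*$ with a double zero. Since $\{\zeta_\lambda,x\}=\{\zeta_0,x\}-2\lambda/P$, the constant belonging to $\zeta_\lambda$ is
$$B=B_0+\lambda/\kappa^2,\tag{11}$$
where $B_0$ is real and independent of $\lambda$.

### Two families of conformal maps

For $\nu\ge0$ consider the following conformal maps, both sending corners to vertices.

* **Type I:** $w:R\to Q_\nu(L)$ with $L=L_\nu(\tau)$, sending the right side to the right side.
* **Type II:** $w:R\to Q_\nu(L)$ with $L=L_\nu(1/\tau)$, sending the bottom side to the right side.

In both cases $\zeta=e^w$ satisfies the hypotheses of Lemma 5. Along the open sides this follows from Schwarz reflection.

Near a corner $z_*$, the function $\zeta$ maps onto a cusp between two tangent circles. A Möbius map $\mathcal M$ takes this cusp to the left end of the strip $\mathbb R+i(0,\pi/2)$. Then $\exp(\mathcal M\circ\zeta)$ maps the corner of $R$ conformally onto the corner of a quadrant. By reflection in the two sides, it extends to an odd conformal map in the variable $z-z_*$. Taking logarithms gives the required form.

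Denote the resulting constants by $B_{\rm I}(\nu)$ and $B_{\rm II}(\nu)$.

Let $w$ be of type I, and put $p=w'/2$ and $B=B_{\rm I}(\nu)$. By uniqueness, $w$ is odd and $w(\bar z)=\overline{w(z)}$. Reflection extends $w$ to the strip $|\operatorname{Im}z|<b/2$, with $w(z+a)=w(z)+2L$. So $p$ is even, $a$-periodic, and positive on $\mathbb R$. The midlines of $R$ are mapped onto the axes of $Q_\nu(L)$. Hence
$$L=a\langle p\rangle_{\rm H},\qquad \pi\nu+\arcsin(\operatorname{sech}L)=b\langle p\rangle_{\rm V}.\tag{12}$$
The equation $\{e^w,z\}=-2(B+U)$ reads
$$p^2=B+U+\frac{p''}{2p}-\frac34\Big(\frac{p'}p\Big)^2.\tag{13}$$
Equivalently,
$$Y'+Y^2=B+U,\qquad\text{where }Y=p-\frac{p'}{2p}.\tag{14}$$
Average (14) over a real period. Since $\langle Y\rangle_{\rm H}=L/a\ge\pi\nu/b$, we obtain
$$B_{\rm I}(\nu)+\langle U\rangle_{\rm H}=\langle Y^2\rangle_{\rm H}\ge(\pi\nu/b)^2.\tag{15}$$

**Proposition 6.** *For every real $\lambda$ there is a map $w$ of type I or II such that, with $w$ regarded as a function of $x$, the solutions of (8) are spanned by*
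$$\Big(P\,\frac{dw}{dx}\Big)^{-1/2}e^{\pm w/2}.\tag{16}$$
*If $\nu=0$, the map can be taken of type I. Conversely, every map of type I or II arises in this way from a real $\lambda$.*

*Proof.* By Lemma 4 and Radó's theorem, the maps $w$ depend continuously on $\nu$. Hence so do $B_{\rm I}$ and $B_{\rm II}$.

By (15), $B_{\rm I}(\nu)\to+\infty$ as $\nu\to\infty$. For type II, apply the same argument to $w(-iz)$ on the rectangle $iR$. It gives $-B_{\rm II}(\nu)-\langle U\rangle_{\rm V}\ge(\pi\nu/a)^2$, so $B_{\rm II}(\nu)\to-\infty$.

At $\nu=0$, (7) shows that the two functions $\tanh(w/2)$ differ by a factor $i$. The two functions $e^w$ are therefore Möbius transforms of each other, and $B_{\rm I}(0)=B_{\rm II}(0)$.

By the intermediate value theorem, $B_{\rm I}$ and $B_{\rm II}$ together take every real value. By (11), real values of $B$ correspond bijectively to real values of $\lambda$. When the constants match, $e^w$ and $\zeta_\lambda$ have the same Schwarzian. So $e^w=\phi/\tilde\phi$ for two independent solutions of (8). Their weighted Wronskian $P\tilde\phi^2\,(e^w)'$ is a nonzero constant, which gives (16). ∎

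## 4. Proof of Theorem 1

We use two known completeness statements.

**(A)** [AK, Sections 2–3; see also ADK, Section 2.] The space $L^2(a_2,a_4)$ has an orthonormal basis of functions $f$ with the following properties. Each $f$ solves (8) on $I_2$ and $I_3$ for some real $\lambda$, and is bounded at $a_2$ and $a_4$. If $f$ is written on either side of $a_3$ as $\varphi_1+\varphi_2\log|x-a_3|$ with $\varphi_1,\varphi_2$ analytic, then $\varphi_1(a_3)$ and $\varphi_2(a_3)$ are the same on both sides.

**(B)** For $j=2,3$, the space $L^2(I_j)$ has an orthonormal basis of solutions of (8), with real $\lambda$, that are bounded at both endpoints.

Statement (B) is classical Sturm–Liouville theory. The form $\int_{I_j}(|P||f'|^2+|f|^2)$ is equivalent to the Legendre form, so its domain embeds compactly in $L^2$. Solutions with a logarithmic singularity have infinite energy.

### Four distinguished solutions

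Take a map $w=w(x)$ of either type. Let $x_j$ be the preimage of the vertex $w_j$, and let $J_j$ be the interval from $x_j$ to $x_{j+1}$, with indices modulo 4. Thus
$$x_j=a_j,\ \ J_j=I_j\quad\text{(type I)},\qquad\qquad x_j=a_{j-1},\ \ J_j=I_{j-1}\quad\text{(type II)}.$$
Choose $\tilde P=\pm P$ so that $\tilde P<0$ on $J_1\cup J_3$. Put
$$\rho=(i\tilde Pw')^{-1/2},\qquad \psi_j=\rho\sinh\frac{w-w_j}2.$$
By Proposition 6, each $\psi_j$ solves (8). Direct differentiation gives
$$\tilde P(\psi_j\psi_k'-\psi_j'\psi_k)=\frac1{2i}\sinh\frac{w_k-w_j}2.\tag{17}$$

The ratio of $\psi_j$ to the solution $\rho e^{w/2}$ tends to $0$ at $x_j$. So $\psi_j$ has no logarithmic term there, and it is holomorphic at $x_j$.

On $J_3$ the function $w$ moves up the right side of $Q_\nu(L)$, so $\rho$ is real. On $J_1$ it moves down the left side, so $\rho$ is imaginary. Thus $\psi_1,\psi_2$ are real on $J_1$, and $\psi_3,\psi_4$ are imaginary on $J_3$. Since $\psi_j$ is holomorphic at $x_j$, we conclude:
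$$\text{on }J_{j-1}\cup J_j,\quad\psi_j\text{ is real for }j=1,2\text{ and imaginary for }j=3,4.\tag{18}$$
For the rest of this section, write $s=\operatorname{sech}L$ and $T=\tanh L$.

### Overlap: construction of singular functions

Suppose that $F,G$ are nonzero solutions of (8), that $\sigma\in(0,1)$, and that
$$\begin{aligned}\operatorname{Im}F&=0\ \text{ on }I_4\cup I_1,&\qquad \operatorname{Re}(F-\sigma G)&=0\ \text{ on }I_1\cup I_2,\\ \operatorname{Re}G&=0\ \text{ on }I_3\cup I_4,&\qquad \operatorname{Im}(G-\sigma F)&=0\ \text{ on }I_2\cup I_3.\end{aligned}\tag{19}$$
Then $f=\operatorname{Im}F$ is supported in $[a_2,a_4]$, and $g=\operatorname{Re}G$ is supported in $[a_1,a_3]$. By (9), both are nonzero, and
$$H_Tf=\sigma g,\qquad H_T^*g=\sigma f.$$

Let $\nu=n$ be an integer, and put $\epsilon=\sin\Theta=(-1)^n$. Then
$$\begin{aligned}\psi_1-s\psi_4&=-i\epsilon T\psi_2,&\qquad \psi_4-s\psi_1&=i\epsilon T\psi_3,\\ \psi_2-i\epsilon T\psi_1&=s\psi_3,&\qquad i\epsilon\psi_1-T\psi_2&=i\epsilon s\psi_4.\end{aligned}\tag{20}$$
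To check these identities, divide by $\rho$. Both sides are then linear combinations of $e^{\pm w/2}$. They agree at $w=w_1$ and at $w=w_4$, because $\sinh(\pm L+i\Theta)=i\epsilon\cosh L$. This suffices, since $e^{w_1}\ne e^{w_4}$.

By (18) and (20), the conditions (19) hold with
$$(F,G,\sigma)=(\psi_1,\ \psi_4,\ s)\quad\text{(type I)},\qquad (F,G,\sigma)=(\psi_2,\ i\epsilon\psi_1,\ T)\quad\text{(type II)}.$$
So for every $n\in\mathbb Z$ we have an eigenfunction $f_n=\operatorname{Im}F$ of $H_T^*H_T$ with eigenvalue $\sigma_n^2$. Here we use type I for $n\ge0$, and type II with $\nu=-n$ for $n<0$. The eigenvalues are distinct, so the $f_n$ are orthogonal.

In both cases $F-\sigma G$ is a nonzero imaginary multiple of $\phi_2$. By (19), $\operatorname{Im}(F-\sigma G)=(1-\sigma^2)f_n$ on $(a_2,a_4)$. Hence $f_n$ is a nonzero multiple of $\operatorname{Re}\phi_2$ on $(a_2,a_4)$.

### Overlap: completeness

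Let $f$ be a basis element from (A), and choose $w$ for its $\lambda$ by Proposition 6. After rescaling, $f=\phi_2$ on $I_2$.

Near $a_3$ we have $\phi_2=\varphi_1+\varphi_2\log(a_3-x)$, with $\varphi_1,\varphi_2$ analytic and real on $\mathbb R$. Continuation through $\mathbb C_+$ turns the logarithm into $\log|x-a_3|-i\pi$ on $I_3$. A solution on one side of $a_3$ is determined by $\varphi_1(a_3)$ and $\varphi_2(a_3)$. So the matching condition in (A) says that $f=\operatorname{Re}\phi_2$ on $I_3$ as well.

Since $f$ is bounded at $a_4$, it is proportional to $\phi_4$ on $I_3$. As $\phi_4$ is real there, the constant $P(\phi_2\phi_4'-\phi_2'\phi_4)$ has zero real part.

By (18), we may take $(\phi_2,\phi_4)=(\psi_2,i\psi_4)$ in type I and $(\phi_2,\phi_4)=(i\psi_3,\psi_1)$ in type II. By (17), the real part in question is $\pm\frac12\sinh L\cos\Theta$. So $\cos\Theta=0$, which means that $\nu$ is an integer. Therefore $f$ is a multiple of some $f_n$, and the $f_n$ are complete. This proves the theorem for $H_T$.

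### Gap and interior problems

Let $\nu\in\{\frac12,\frac32,\dots\}$, so that $\sin\Theta=0$. Then $\psi_2=\pm\psi_1$ and $\psi_3=\pm\psi_4$. By (18), $f=\operatorname{Im}\psi_1$ vanishes outside $J_3$, and $g=\operatorname{Re}\psi_4$ vanishes outside $J_1$.

On $J_3$ write $w=w_4+2i\theta$, and on $J_1$ write $w=w_1+2i\theta$, with $\theta$ real. Since $\operatorname{Im}\sinh(\pm L+i\theta)=\cosh L\sin\theta$, we find
$$\operatorname{Im}\psi_4=s\operatorname{Im}\psi_1\ \text{ on }J_3,\qquad \operatorname{Re}\psi_1=s\operatorname{Re}\psi_4\ \text{ on }J_1.$$
Let $K:L^2(J_3)\to L^2(J_1)$ be the truncation of $H$. By (9), $Kf=sg$ and $K^*g=sf$. Moreover, $f$ is a nonzero multiple of $\psi_4$ on $J_3$.

In type I, $K=H_G$, and the singular value is $s=\sigma_\nu$. In type II, $K$ maps $L^2(I_2)$ to $L^2(I_4)$. Since $H^*=-H=H^{-1}$, we have $H_IH_I^*=1-K^*K$. The corresponding eigenvalue is $1-s^2=\sigma_{-\nu}^2$.

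Conversely, a basis element from (B) is a multiple of both $\phi_j$ and $\phi_{j+1}$, so their Wronskian vanishes. By (17), this cannot happen when $I_j$ corresponds to a curved side of $Q_\nu(L)$, because $\sinh L\ne0$. Hence $I_j=J_3$, and (17) gives $\sin\Theta=0$. So the eigenfunctions just constructed are complete. ∎

## 5. The coefficients in Theorem 3

With $B=k^2$, equation (13) has a unique formal solution
$$\hat p=k+\sum_{j\ge1}p_jk^{1-2j}.$$
Each $p_j$ is a differential polynomial in $U$ with rational coefficients. It is homogeneous of weight $2j$ if $U^{(m)}$ has weight $m+2$. Writing $\equiv$ for equality modulo derivatives of elliptic functions, the recursion gives
$$p_1=\frac U2,\qquad p_2=\frac{U''-U^2}8,\qquad p_3\equiv\frac{2U^3+U'^2}{32}.$$

We **define** $c_j$ by eliminating $k$ from the formal equations
$$\hat L=a\langle\hat p\rangle_{\rm H},\qquad\pi\nu=b\langle\hat p\rangle_{\rm V},\tag{21}$$
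and writing the result as $\hat L=\pi\tau\nu+\sum_{j\ge1}c_j\nu^{1-2j}$.

By uniqueness of $\hat p$, rescaling $z$ or adding a constant to $U$ only reparametrizes $k$ in (21). So in this section only, we may take $b=\pi$, $a=\pi\tau$ and $U=-\frac14\wp(z-z_0)$. The classical formulas for the invariants and quasi-periods of this lattice are
$$g_2=\frac43E_4,\qquad g_3=-\frac8{27}E_6,\qquad\langle\wp\rangle_{\rm V}=\frac{E_2}3,\qquad\langle\wp\rangle_{\rm H}=\frac{E_2}3-\frac2a.$$
The last one is Legendre's relation.

Each $p_j$ has even weight, so it is a polynomial in $\wp,g_2,g_3$. The identity
$$(\wp^m\wp')'=(4m+6)\wp^{m+2}-(m+\tfrac12)g_2\wp^m-mg_3\wp^{m-1}$$
reduces it to $p_j\equiv\alpha_j+\beta_j\wp$. Here $\alpha_j,\beta_j\in\mathbb Q[E_4,E_6]$ have weights $2j$ and $2j-2$. Derivatives have zero average, so (21) becomes
$$\nu=k+\sum_{j\ge1}\Big(\alpha_j+\frac{E_2}3\beta_j\Big)k^{1-2j},\qquad \hat L-\pi\tau\nu=-2\sum_{j\ge1}\beta_jk^{1-2j}.$$
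Inverting the first series shows that $c_j\in\mathbb Q[E_2,E_4,E_6]$ is homogeneous of weight $2j-2$.

For the first terms, use
$$\wp^2\equiv\frac{g_2}{12},\qquad\wp^3\equiv\frac{3g_2\wp+2g_3}{20},\qquad\wp'^2\equiv-\frac{2g_2\wp+3g_3}5.$$
These give
$$\nu=k-\frac{E_2}{24k}-\frac{E_4}{1152k^3}+\cdots,\qquad \hat L-\pi\tau\nu=\frac1{4k}+\frac{19E_4}{7680k^5}+\cdots.$$
The first series inverts to
$$\frac1k=\frac1\nu-\frac{E_2}{24\nu^3}+\frac{4E_2^2-E_4}{1152\nu^5}+\cdots.$$
Substituting this in the second series gives the stated values of $c_1,c_2,c_3$.

## 6. The remainder in Theorem 3

We return to the normalization $\min(a,b)=1$ and to the function $U$ of Section 3. Put
$$N=\nu\min(1,\tau)=\nu/b.$$
All constants in this section, including those in $O(\cdot)$, are absolute.

Let $X_r$ be the open $r$-neighbourhood of the union of the two midlines of $R$, where $0<r\le1/10$. For $f$ holomorphic on $X_r$, put
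$$\|f\|_r=\sup_{z\in X_r}e^{d(z)}|f(z)|.$$
Since $d$ is 1-Lipschitz, Cauchy's estimate gives
$$\|f^{(j)}\|_{r'}\le C(r-r')^{-j}\|f\|_r\qquad(j=1,2;\ 0<r'<r).\tag{22}$$
On the horizontal midline, $d(z)\ge b/4+(a/2-|z|)/2$. So $\langle e^{-d}\rangle_{\rm H}\le4e^{-b/4}/a\le C/(ab)$. The vertical midline is treated in the same way, and we get
$$|\langle f\rangle_{\rm H}|+|\langle f\rangle_{\rm V}|\le\frac C{ab}\|f\|_r.\tag{23}$$

Let $w$ be the type I map, with $p$, $Y$ and $B$ as in (12)–(14). By (10) and (15), $B\ge\pi^2N^2-C$. So once $N$ exceeds an absolute constant, $B=k^2$ with $k\ge N$.

### Step 1. An a priori estimate

*Claim. If $N$ exceeds an absolute constant, then $p$ extends holomorphically to $X_{1/10}$, and $\|p-k\|_{1/10}\le C/k$.*

On $\mathbb R$, the function $Y$ is real and periodic, with positive mean. For large $k$ we have $k^2+U>0$ on $\mathbb R$. By (14), $Y'>0$ at every real zero of $Y$, so by periodicity $Y$ has no real zero. Thus $Y>0$. At the extrema of $Y$ we have $Y^2=k^2+U$. Therefore $|Y-k|\le C/k$ on $\mathbb R$.

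The function $Y$ is the logarithmic derivative of a solution of $y''=(k^2+U)y$. So it extends meromorphically to the simply connected domain
$$\Omega=\{|\operatorname{Im}z|<b/2\}\cup\{|\operatorname{Re}z|<a/2\}.$$
Given $z\in X_{1/10}$, consider the path
$$\gamma(t)=\operatorname{Re}z+t+i\operatorname{sgn}(\operatorname{Im}z)\max(|\operatorname{Im}z|+t,\,0),\qquad t\le0.$$
It runs along the real axis and then reaches $z$ with slope $\pm1$.

If $|\operatorname{Im}z|<1/10$, then $|\operatorname{Im}\gamma|<1/10$ throughout. Otherwise, the nonreal points of the path satisfy $\operatorname{Re}\gamma<1/10$ and $|\operatorname{Im}\gamma|-\operatorname{Re}\gamma<b/2+1/5$. Since $a,b\ge1$, in both cases the path lies in $\Omega$ and $d(\gamma)\ge1/5$.

Put $\eta(t)=Y(\gamma(t))-k$. By (14), $\dot\eta=\dot\gamma\,(U-2k\eta-\eta^2)$. We have $\operatorname{Re}\dot\gamma=1$ and $|\dot\gamma|\le\sqrt2$. So, as long as $|\eta|\le k/2$,
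$$\frac d{dt}|\eta|\le\sqrt2\,|U(\gamma)|-k|\eta|\qquad\text{almost everywhere}.$$
For large $k$, this inequality and (10) prevent $|\eta|$ from reaching $k/2$. In particular, $Y$ has no pole on the path. Integrating the inequality gives
$$|Y(z)-k|\le C\int_0^\infty e^{-kt}e^{-d(z)+\sqrt2\,t}\,dt\le\frac Ck e^{-d(z)}.$$
Since $p$ is even, $p(z)=\frac12(Y(z)+Y(-z))$. This proves the claim.

### Step 2. Iteration

Put $h_*=k^{-2}$ and $\ell=\log(p/k)$. By Step 1, $\|\ell\|_{1/10}\le C_1h_*$ for an absolute constant $C_1$. By (10), we may assume $C_1\ge\|U\|_{1/10}+1$. Equation (13) says that $\ell=\mathcal T_{h_*}\ell$, where
$$\mathcal T_hf=\tfrac12\log\Big(1+h\big(U+\tfrac12f''-\tfrac14f'^2\big)\Big).$$

Fix $M\ge1$, and let $r_m=\frac1{10}-\frac m{20M}$ for $0\le m\le M$. Let $h$ be complex with $|h|\le\delta/M^2$, where $\delta$ is a small absolute constant.

Suppose that $m<M$ and $\|f\|_{r_m},\|g\|_{r_m}\le C_1|h|$. By (22),
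$$\|\tfrac12f''-\tfrac14f'^2\|_{r_{m+1}}\le CM^2|h|\le1,$$
and likewise for $g$. The function $\frac12\log(1+\xi)$ is 1-Lipschitz on $|\xi|\le1/2$. Using (22) once more, we obtain
$$\|\mathcal T_hf\|_{r_{m+1}}\le C_1|h|,\qquad\|\mathcal T_hf-\mathcal T_hg\|_{r_{m+1}}\le CM^2|h|\,\|f-g\|_{r_m}.$$

Define $\ell_M(\cdot,h)=\mathcal T_h^M(0)$. This function does not depend on $\nu$, and it is holomorphic for $z\in X_{1/20}$ and $|h|<\delta/M^2$. Each iteration fixes one more Taylor coefficient in $h$. So $e^{\ell_M}$ agrees with $1+\sum_jp_jh^j$ through order $h^M$.

The estimates above give $\|\ell_M(\cdot,h)\|_{1/20}\le C_1|h|$. If $N\ge C_2M$, with $C_2$ a large absolute constant, they also give
$$\|\ell-\ell_M(\cdot,h_*)\|_{1/20}\le C_1h_*(CM^2h_*)^M\le\varepsilon,\qquad \varepsilon:=N^{-2}(CM/N)^{2M}.\tag{24}$$

### Step 3. Eliminating $h$

Let $\mathcal H(h)=\langle e^{\ell_M}\rangle_{\rm H}$ and $\mathcal V(h)=\langle e^{\ell_M}\rangle_{\rm V}$. By (23), both equal $1+O(|h|/(ab))$. Note that $ab\ge1$.

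The function $t(h)=h/\mathcal V(h)^2$ equals $h+O(|h|^2)$. By Cauchy's estimate, $t'(h)=1+O(|h|)$ for $|h|<\delta/(2M^2)$. If $\delta$ is small, $t(h)$ is therefore injective on this disc. It has a holomorphic inverse $h(t)$, with $|h(t)|\le2|t|$, on a disc $|t|<\delta'/M^2$, where $\delta'$ is absolute. On that disc define
$$\Psi(t)=\frac{\mathcal H(h(t))}{\mathcal V(h(t))}-1,\qquad\text{so that}\qquad|\Psi(t)|\le\frac{C|t|}{ab}.$$
On the concentric disc of half the radius, $|\Psi'|\le C/(ab)$.

Put $t_\nu=(b/(\pi\nu))^2=(\pi N)^{-2}$. Through order $M$, the construction of $\Psi$ is exactly the elimination (21). So the first $M$ terms in the expansion of $\pi\tau\nu\Psi(t_\nu)$ are $c_j\nu^{1-2j}$, $1\le j\le M$. Also,
$$\frac{\pi\tau\nu\,t_\nu}{ab}=\frac1{\pi\nu}.\tag{25}$$
Cauchy's estimates for the bounded function $ab\,\Psi(t)/t$ now give
$$|c_M|\le C(CMb)^{2M-2}.\tag{26}$$
For $N\ge C_2M$, with $C_2$ large enough, they also give
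$$\Big|\pi\tau\nu\Psi(t_\nu)-\sum_{j=1}^Mc_j\nu^{1-2j}\Big|\le\frac1\nu\Big(\frac{CM}N\Big)^{2M}.\tag{27}$$

### Step 4. Conclusion

First suppose $N\ge C_2M$. Write $L=L_\nu(\tau)$ and $\mu=\nu+\frac1\pi\arcsin(\operatorname{sech}L)$. By the exact identities (12), together with (23) and (24),
$$\frac L{ka}=\mathcal H(h_*)+O\Big(\frac\varepsilon{ab}\Big),\qquad\frac{\pi\mu}{kb}=\mathcal V(h_*)+O\Big(\frac\varepsilon{ab}\Big).$$
The second equation gives $t_\mu=t(h_*)+O(\varepsilon)$. Divide the first equation by the second and use the bound on $\Psi'$. This yields
$$\frac L{\pi\tau\mu}=1+\Psi(t_\mu)+O\Big(\frac\varepsilon{ab}\Big).$$
Since $\mu\le2\nu$, it follows from (25) that
$$\big|L-\pi\tau\mu\,(1+\Psi(t_\mu))\big|\le\frac1\nu\Big(\frac{CM}N\Big)^{2M}.\tag{28}$$

By Theorem 2, $0\le\mu-\nu\le\frac12\operatorname{sech}L\le e^{-\pi\tau\nu}$. The function $y\mapsto\pi\tau y(1+\Psi(t_y))$ has derivative $O(\tau)$ on $[\nu,\mu]$. So replacing $\mu$ by $\nu$ in (28) introduces an error of at most
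$$C\tau e^{-\pi\tau\nu}\le\frac C\nu e^{-\tau\nu}\le\frac C\nu e^{-N}\le\frac C\nu\Big(\frac{2M}N\Big)^{2M}.$$
Together with (27), this proves (4) when $N\ge C_2M$.

Now suppose $N<C_2M$. The bound (26) holds for every index and does not involve $\nu$. By Theorem 2 and (26), the left side of (4) is at most
$$\frac1\nu\Big(1+C\sum_{j=1}^M(Cj/N)^{2j-2}\Big).$$
Since $M/N>1/C_2$, this is at most $\nu^{-1}(C'M/N)^{2M}$ for a sufficiently large absolute constant $C'$. This completes the proof of Theorem 3. ∎

## References

**[ADK]** R. Al-Aifari, M. Defrise, A. Katsevich, *Asymptotic analysis of the SVD for the truncated Hilbert transform with overlap*, SIAM J. Math. Anal. 47 (2015); arXiv:1312.4727.

**[ADK2]** R. Alaifari, M. Defrise, A. Katsevich, *Stability estimates for the regularized inversion of the truncated Hilbert transform*, arXiv:1507.01141.

**[AK]** R. Al-Aifari, A. Katsevich, *Spectral analysis of the truncated Hilbert transform with overlap*, SIAM J. Math. Anal. 46 (2014), 192–213; arXiv:1302.6295.

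**[APS]** R. Alaifari, L. B. Pierce, S. Steinerberger, *Lower bounds for the truncated Hilbert transform*, Rev. Mat. Iberoam. 32 (2016), 23–56.

**[B]** A. B. Bogatyrev, *Pictorial representation for antisymmetric eigenfunctions of PS-3 integral equations*, arXiv:0711.1767.

**[BD]** G. Başar, G. V. Dunne, *Resurgence and the Nekrasov–Shatashvili limit: connecting weak and strong coupling in the Mathieu and Lamé systems*, arXiv:1501.05671.

**[BKT]** M. Bertola, A. Katsevich, A. Tovbis, *Singular value decomposition of a finite Hilbert transform defined on several intervals and the interior problem of tomography: the Riemann–Hilbert problem approach*, Comm. Pure Appl. Math. 69 (2016); arXiv:1402.0216.

**[KT]** A. Katsevich, A. Tovbis, *Finite Hilbert transform with incomplete data: null-space and singular values*, Inverse Problems 28 (2012), 105006.

**[P]** Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.

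**[T]** L. A. Takhtajan, *On real projective connections, V. I. Smirnov's approach, and black hole type solutions of the Liouville equation*, arXiv:1407.1815.
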